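\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\gen}[1]{\langle #1\rangle}
\begin{document}
\title{On the birational section conjecture over local fields: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a smooth complete curve over $K$, where $K$ is ${\bf R}$ or a finite
extension of ${\bf Q}_p$. By a theorem of Koenigsmann, every section of the
projection $G_{K(X)}\rightarrow G_K$ of absolute Galois groups lies over a
$K$-rational point of $X$. For $p$-adic $K$, earlier proofs rest on a Galois
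characterization of $p$-adic valuations or on a local-global principle for
Brauer groups.

We give a short direct proof from Kummer theory and elementary valuation
theory. It uses no model theory, no class field theory and no Brauer groups.
Adding two classical facts on $p$-adically closed and real closed fields, we
also recover the rest of Koenigsmann's theorem, which concerns non-local ground
fields.
\end{abstract}
\tableofcontents

\section{Introduction}
\subsection{Sections and rational points}
All ground fields have characteristic $0$, and all curves are geometrically
connected. We write $G_F$ for the absolute Galois group of a field $F$, and
$F^{\times n}$ for the group of its non-zero $n$-th powers. A smooth complete
curve $X$ over $K$ gives rise to an exact sequence
$$1\longrightarrow G_{\overline{K}(X)}\longrightarrow G_{K(X)}
\stackrel{pr_{X/K}}{\longrightarrow} G_K\longrightarrow 1 .$$
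A (continuous) section $s$ of $pr_{X/K}$ {\bf lies over} $P\in X(K)$ if its
image is contained in a decomposition group of $P$. The image is then a
complement of the inertia group. A section lying over some $K$-rational point
is called {\bf geometric}. We use the following notation from [Ko2].

\begin{definition}
The {\bf birational section property} {\bf BSP}$(X/K)$ says that $pr_{X/K}$ has
only geometric sections. Its {\bf weak} form {\bf bsp}$(X/K)$ says that
$pr_{X/K}$ has a section exactly when $X(K)\neq\emptyset$.
\end{definition}

\subsection{Koenigsmann's theorem and its proofs}
We shall reprove the main result of [Ko2], Proposition 2.4 of that paper.

\begin{theorem}[Koenigsmann]\label{main}
For a $p$-adically closed or real closed field $K$ the following hold.
\begin{enumerate}
\item If $K$ is local, that is, ${\bf R}$ or a finite extension of ${\bf Q}_p$,
then every smooth complete curve $X/K$ satisfies {\bf BSP}$(X/K)$.
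\item Every smooth complete curve $X/K$ satisfies {\bf bsp}$(X/K)$.
\item If $K$ is not local, then {\bf BSP}$({\bf P}^1/K)$ fails.
\end{enumerate}
\end{theorem}

The difficulty lies in the $p$-adic case. In [Ko2] the fixed field $F$ of a
section is seen to be $p$-adically closed by the Galois characterization of
such fields, due to Pop ([Po1]), Efrat ([Ef1], $p\neq 2$) and Koenigsmann
([Ko1]). Model completeness then gives a rational point on each curve with
function field in $F$, and a compactness argument of Tamagawa makes these
points compatible. As Koenigsmann later observed (see the last remark of [St]),
these two steps can be replaced by inverting $p$ in the valuation ring of $F$.
We adopt this shortcut.

The Galois characterization of ${\bf Q}_p$ has recently been given a proof
without cohomology by Gitin, Koenigsmann and Stock ([GKS]). It combines a
Galois characterization of henselianity, a decomposition of the valuation into
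three parts, a lemma of Pop and a transfer to characteristic $p$. A different
route to part 1 is due to Pop ([Po2]), who proves a stronger,
${\bf Z}/p$-metabelian statement from a local-global principle for Brauer
groups. Over ${\bf Q}_2$ this was reproved in [KS] by extensive computations
with norm groups. A proof of the $p$-adic section conjecture for the
fundamental group of a complete curve of genus $>1$ has been announced in [OA].
We use none of these results.

Our proof is shorter because it makes use of the inclusion $K\subseteq F$, and
does not start from an abstract isomorphism $G_F\cong G_K$. Modulo $n$-th
powers every element of $F$ is a constant, and hence every norm is the norm of
a constant. We apply this twice. Norms from radical extensions of prime degree
$\ell\neq p$ produce a valuation on $F$ (Lemmas \ref{ring} and \ref{tame}).
Norms from the unramified extension of degree $p$ show that it has the same
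prime element and residue field as $K$ (Proposition \ref{wild}).

The first application follows the method of rigid elements of Ware ([W]) and
Arason, Elman and Jacob ([AEJ]), which was extended to odd $\ell$ in [HJ],
[Ko1] and [Ef2]. The set $M$ in Lemma \ref{ring} comes from that theory, as
does the device of writing one element as a sum in two ways. The computation
with $p$-th powers of principal units in Proposition \ref{wild} is in the
spirit of Pop's lemma (see [GKS]). Three points seem to be new.
\begin{itemize}
\item Multiplication by one well-chosen root of unity gives the basic
alternative `$x\in M$ or $x^{-1}\in M$' from a single identity. It also puts
any two elements of $M$ into general position.
\item The maximal ideal is defined as the additive span of $M$, so that no ring
axioms have to be checked.
\item The fact that a prime element is not an unramified norm replaces the
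cohomological or transfer arguments for the discreteness of the valuation.
\end{itemize}

Part 1 of the theorem is proved in Section \ref{local}. Its proof takes for
granted only Kummer theory, Hensel's lemma, the fundamental inequality
$\sum e_if_i\leq n$ for the prolongations of a valuation to an extension of
degree $n$ (see [EP]), and the finiteness of the number of extensions of given
degree of a $p$-adic local field.

\subsection{The fixed field of a section}
Call a field extension $F/K$ {\bf neutral} if $res:G_F\rightarrow G_K$ is an
isomorphism. The fixed field of (the image of) a section of $pr_{X/K}$ is
neutral over $K$. Conversely, a neutral extension $\Omega/K$ containing $K(X)$
defines a section $G_K\cong G_\Omega\rightarrow G_{K(X)}$ whose fixed field
lies in $\Omega$.

\begin{observation}\label{kummer}
Let $F/K$ be neutral and let $n\geq 1$.
\begin{enumerate}
\item The finite extensions of $F$ are the fields $FL$ with $L/K$ finite.
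Moreover $[FL:F]=[L:K]$, and $FL/L$ is neutral.
\item $F^\times=K^\times F^{\times n}$ and
$K^\times\cap F^{\times n}=K^{\times n}$.
\item $N_{FL/F}((FL)^\times)\subseteq N_{L/K}(L^\times)\,F^{\times n}$ for
every finite extension $L/K$.
\end{enumerate}
\end{observation}
{\em Proof:}
1.\ is Galois theory. By Kummer theory,
$K^\times/K^{\times n}\rightarrow F^\times/F^{\times n}$ is the map
$H^1(G_K,\mu_n)\rightarrow H^1(G_F,\mu_n)$ induced by $res$. So it is
bijective, which is 2. For 3., apply 2.\ to $FL/L$ and take norms. $\Box$

\begin{observation}\label{place}
Let $F$ be the fixed field of a section $s$ of $pr_{X/K}$.
\begin{enumerate}
\item If $F$ has a valuation ring $R\supseteq K$ with residue field $K$, then
$s$ is geometric.
\item If $s$ lies over $P$, then every $f\in K(X)$ with $f(P)=1$ is a square
in $F$.
\end{enumerate}
\end{observation}
{\em Proof:}
1. The valuation ring $R\cap K(X)$ contains $K$ and has residue field $K$, so
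it is the local ring of a point $P\in X(K)$. For $L/K$ finite, any prolongation
of $R$ to $FL$ contains $L$, and so has residue degree at least
$[L:K]=[FL:F]$. By the fundamental inequality there is only one prolongation.
Thus $R$ has a unique prolongation to $\overline{F}=\overline{K(X)}$, and
$G_F=s(G_K)$ stabilizes it.

2. Here $F$ is henselian for a valuation above $P$. Apply Hensel's lemma to
$Y^2-f$. $\Box$

\section{Neutral extensions of $p$-adic fields}
A valued field $(K,\OO_K)$ of characteristic $0$ is {\bf $p$-adically closed}
if $\OO_K/p\OO_K$ is finite and non-zero, and this quotient grows in every
proper algebraic extension of valued fields. We only need the following
properties, which are standard for finite extensions of ${\bf Q}_p$.

\begin{fact}\label{basic}
Let $K$ be $p$-adically closed.
\begin{enumerate}
\item $\OO_K$ is henselian, its residue field is finite of characteristic $p$,
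and its maximal ideal is generated by one element $\pi$.
\item For each $d$ there is a finite Galois extension of $K$ in which all
polynomials over $K$ of degree $\leq d$ split.
\end{enumerate}
\end{fact}
For non-local $K$ see [PR]: such a field is elementarily equivalent to a finite
extension of ${\bf Q}_p$, from which it inherits 2. Note that 1.\ passes to
finite extensions of $K$.

\subsection{A valuation from a root of unity}
Let $E$ be a field, let $\ell$ be an odd prime and put $T=E^{\times\ell}$. For
$x\in E^\times$ let $\gen{x}$ be the subgroup of $E^\times$ generated by $x$
{\em and} $T$. Call $x,y\in E^\times$ {\bf independent} if their classes in the
${\bf F}_\ell$-vector space $E^\times/T$ are linearly independent. In that case
$\gen{x}\cap\gen{y}=T$.

\begin{lemma}\label{ring}
Assume that
\begin{enumerate}
\item[(a)] $1-x\in\gen{x}$ for all $x\in E^\times\setminus T$,
\item[(b)] $E$ contains a root of unity $c$ with $c\notin T$ and $1-c\in T$.
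\end{enumerate}
Then the finite sums of elements of
$$M=\{x\in E^\times\setminus\gen{c}\ \mid\ 1-x\in T\}$$
form the maximal ideal $\mm_E$ of a valuation ring $\OO_E$ of $E$. Both are
stable under all automorphisms of $E$.
\end{lemma}
{\em Proof:}
Since $-1\in T$, (a) gives $t\pm x\in\gen{x}$ for all $t\in T$ and
$x\in E^\times\setminus T$.

\medskip\noindent
{\bf Step 1:} {\em $cM=M$, and if $x\in E^\times\setminus\gen{c}$ then $x\in M$
or $x^{-1}\in M$.}

Let $x\in E^\times\setminus\gen{c}$. If $1-x\in xT$, then
$1-x^{-1}=-(1-x)/x\in T$, so $x^{-1}\in M$. Suppose that $1-x\notin xT$, as is
the case for all $x\in M$. By (a), $1-x\in x^eT$ with
$e\not\equiv 1\bmod\ell$, so $cx$ and $c(1-x)$ are independent. Therefore
$$1-cx=(1-c)+c(1-x)\ \in\ \gen{cx}\cap\gen{c(1-x)}=T,$$
that is, $cx\in M$. In particular $cM\subseteq M$. As $c$ has finite order,
$cM=M$, and so $cx\in M$ implies $x\in M$.

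\medskip\noindent
{\bf Step 2:} {\em If $x,y\in M$, then $y/(1-x)$, $(1-x)y$ and $-x$ lie in $M$.}

Since $c\notin\gen{x}$, one of $y$ and $cy$ is independent of $x$. As $cM=M$,
we may thus assume for the first assertion that $x$ and $y$ are independent.
Then
$$1-x-y=(1-x)-y=(1-y)-x\ \in\ \gen{y}\cap\gen{x}=T,$$
and division by $1-x\in T$ shows that $y/(1-x)\in M$. Next, $x'=-x/(1-x)$ lies
in $M$, because $1-x'=1/(1-x)$. The first assertion for $x'$ gives
$(1-x)y\in M$ for all $y\in M$. The choice $y=x'$ gives $-x\in M$.

\medskip\noindent
{\bf Step 3:} {\em The valuation ring.}

By Step 2, $\mm_E$ is an additive group. It is closed under multiplication,
since $xy=y-(1-x)y$ for $x,y\in M$. For $x_1,\ldots,x_n\in M$, Step 2 and
induction on $n$ give
$$1-x_1-\cdots-x_n=(1-x_1)\Bigl(1-\frac{x_2}{1-x_1}-\cdots-\frac{x_n}{1-x_1}
\Bigr)\in T,$$
so $1\notin\mm_E$. Hence $\OO_E=\{y\in E\mid y\,\mm_E\subseteq\mm_E\}$ is a
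ring which contains $\mm_E$ as a proper ideal.

Let $y\in E\setminus\OO_E$. Then $y\notin\mm_E$, and $xy\notin\mm_E$ for some
$x\in M$. As $x\notin\gen{c}$, one of $y$ and $xy$ is outside $\gen{c}$, and by
Step 1 its inverse is in $M$. Since $y^{-1}=x\cdot(xy)^{-1}$, we get
$y^{-1}\in\mm_E$ in both cases. So $\OO_E$ is a valuation ring with maximal
ideal $\mm_E$.

Finally, an automorphism of $E$ preserves $T$ and the finite group generated by
$c$, hence also $M$. $\Box$

\subsection{Norms of degree $\ell$: the valuation exists}
\begin{lemma}\label{tame}
Let $K$ be $p$-adically closed and let $F/K$ be neutral. Then there are a
finite Galois extension $E/F$ in which all polynomials over $F$ of degree
$\leq p$ split, and a $Gal(E/F)$-stable valuation ring $\OO_E$ of $E$ with
$\OO_E\cap K=\OO_K$.
\end{lemma}
{\em Proof:}
Fix an odd prime $\ell\neq p$. Choose a finite Galois extension $L/K$ which
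contains $\mu_{\ell^2}$ and splits all polynomials over $K$ of degree $\leq p$.
By Observation \ref{kummer}, $E=FL$ has the required splitting property, $E/L$
is neutral, and $T=E^{\times\ell}$ meets $L$ in $L^{\times\ell}$. Let $v$ be
the valuation of $L$ and let $k$ be its residue field. The order $q$ of $k$
satisfies $q\equiv 1\bmod\ell^2$. By Hensel's lemma, a unit of a finite
extension of $K$ is an $\ell$-th power iff its residue is one. We check the
hypotheses of Lemma \ref{ring}.

(a) Let $x\in E^\times\setminus T$, and choose $a\in L^\times$ with $x\in aT$.
Then $L'=L(\sqrt[\ell]{a})$ has degree $\ell$ over $L$, and
$1-x=N_{EL'/E}(1-\sqrt[\ell]{x})$. By Observation \ref{kummer}.3 it suffices to
show that $N_{L'/L}(L'^\times)\subseteq a^{\bf Z}L^{\times\ell}$.

If $v(a)$ is not divisible by $\ell$, then $L'/L$ is totally ramified, and
$L'^\times$ is generated by $\sqrt[\ell]{a}$, by $L^\times$ and by the
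principal units of $L'$. The norm of $\sqrt[\ell]{a}$ is $a$, and the norms of
the other generators are $\ell$-th powers. Otherwise we may choose $a$ to be a
unit. Its residue is not an $\ell$-th power, so $L'/L$ is unramified and all
norms lie in $\OO_L^\times L^{\times\ell}$. This group is
$a^{\bf Z}L^{\times\ell}$, because $k^\times/k^{\times\ell}$ has order $\ell$.

(b) The set $S$ of $\ell$-th powers in $k$ has $1+(q-1)/\ell$ elements. As
$q>\ell^2$, this number lies strictly between $\sqrt{q}$ and $q$, so $S$ is not
a subfield of $k$. But $S\setminus\{0\}$ is a multiplicative group containing
$-1$, so $S$ would be a subfield if $1-S\subseteq S$. Hence $1-d\notin S$ for
some $d\in S$, and clearly $d\neq 0,1$. The Teichm\"uller lift $c\in L$ of
$1-d$ satisfies (b).

Lemma \ref{ring} now provides $\OO_E$, and it remains to compute its
restriction. Let $\varpi$ be a prime element of $L$. For $u\in\OO_L^\times$ the
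value of $\varpi u$ is not divisible by $\ell$, and
$1-\varpi u\in L^{\times\ell}$. So $\varpi u\in M$. The units generate $\OO_L$
additively, hence $\varpi\OO_L\subseteq\mm_E$. Each element of $\OO_L$ is
congruent modulo $\varpi$ to $0$ or to a root of unity, hence
$\OO_L\subseteq\OO_E$. These two inclusions give $\OO_E\cap L=\OO_L$. $\Box$

\subsection{Norms of degree $p$: the valuation is $p$-adic}
\begin{proposition}\label{wild}
Let $K$ be $p$-adically closed and let $F/K$ be neutral. Then $F$ has a
valuation ring $\OO$ with
$$\OO\cap K=\OO_K\qquad\mbox{and}\qquad \OO=\OO_K+\pi\OO .$$
\end{proposition}
{\em Proof:}
Take $E$ and $\OO_E$ from Lemma \ref{tame}. Put $\OO=\OO_E\cap F$,
$\mm=\mm_E\cap F$ and $U=1+\pi\OO_K$.

\medskip\noindent
{\bf Step 1:} {\em For each $x\in\mm$ there are $u\in U$ and $z\in\mm$ with}
\begin{equation}
1+x=u(1+z)^p .\tag{$\star$}
\end{equation}

Let $K'/K$ be unramified of degree $p$. The trace map of the residue fields is
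onto, so $K'$ contains a unit $\omega$ of trace $1$. The polynomial
$$N_{K'/K}(1+\omega Y)-(1+x)=-x+Y+\cdots+N_{K'/K}(\omega)\,Y^p\ \in\ \OO[Y]$$
splits in $E$. Its leading coefficient is a unit, so its roots lie in $\OO_E$.
Modulo $\mm_E$ it has $0$ as a simple root, so exactly one root $y$ lies in
$\mm_E$. This root is fixed by $Gal(E/F)$, hence $y\in F$. By Observation
\ref{kummer}.3,
$$1+x=N_{FK'/F}(1+\omega y)\ \in\ N_{K'/K}(K'^\times)\,F^{\times p}
\ \subseteq\ \OO_K^\times F^{\times p}=UF^{\times p}.$$
The inclusion holds because $K'/K$ is unramified, and the last equality because
the residue field of $K$ is perfect. Write $1+x=uw^p$ with $u\in U$ and
$w\in F$. Then $w^p\in 1+\mm$, and so $w\in 1+\mm$, as $\OO/\mm$ has
characteristic $p$.

\medskip\noindent
{\bf Step 2:} {\em $\mm=\pi\OO$.}

Suppose that $x\in\mm\setminus\pi\OO$. Then also
$\pi/x\in\mm\setminus\pi\OO$. Since $p\in\pi\OO$, $(\star)$ gives
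$z^p\in x+\pi\OO\subseteq x(1+\mm)$. By Step 1 it follows that
$x\in UF^{\times p}$. The same argument applies to $\pi/x$. Hence
$\pi\in UF^{\times p}$, and by Observation \ref{kummer}.2 even
$\pi\in UK^{\times p}$. This is impossible for a prime element of $K$.

\medskip\noindent
{\bf Step 3:} {\em $\OO=\OO_K+\pi\OO$.}

Given $b\in\OO$, apply $(\star)$ to $x=\pi b$. By Step 2, $z\in\pi\OO$, so
$(1+z)^p\equiv 1\bmod\pi^2\OO$. Thus $b\equiv(u-1)/\pi\bmod\pi\OO$, and
$(u-1)/\pi\in\OO_K$. $\Box$

\section{The birational section property}
The real counterpart of Proposition \ref{wild} goes back to Artin and Schreier.

\begin{observation}\label{real}
A neutral extension $F$ of a real closed field $K$ has an ordering which
extends that of $K$.
\end{observation}
{\em Proof:}
By Observation \ref{kummer}.2, $F^\times$ is the disjoint union of
$F^{\times 2}$ and $-F^{\times 2}$. By Observation \ref{kummer}.3 for
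$L=K(\sqrt{-1})$, the set $F^{\times 2}$ is closed under addition. $\Box$

\subsection{Local fields}\label{local}
{\em Proof of Theorem \ref{main}.1:}
Let $F$ be the fixed field of a section of $pr_{X/K}$. By Observation
\ref{place}.1 we need a valuation ring $R\supseteq K$ of $F$ with residue field
$K$.

If $K={\bf R}$, let $R$ be the convex hull of ${\bf R}$ in the ordered field
$F$. Its residue field is an archimedean ordered extension of ${\bf R}$, hence
equal to ${\bf R}$.

If $K$ is a finite extension of ${\bf Q}_p$, take $\OO$ from Proposition
\ref{wild}. For all $n$ we have $\OO=\OO_K+\pi^n\OO$ and
$\OO_K\cap\pi^n\OO=\pi^n\OO_K$. Since $K$ is complete, we obtain a homomorphism
of $\OO_K$-algebras
$$\OO\longrightarrow\varprojlim\OO/\pi^n\OO=\varprojlim\OO_K/\pi^n\OO_K=\OO_K .$$
It extends to a homomorphism of $K$-algebras from $R=\OO[1/\pi]$ onto $K$. As
$R$ contains $\OO$, it is a valuation ring of $F$, and its residue field is
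therefore $K$. $\Box$

\begin{remark}
\begin{enumerate}
\item The point under a section is unique. If there were two, $P\neq Q$, choose
a non-square $a\in K$ and $f\in K(X)$ with $f(P)=1$ and $f(Q)=a$. By
Observation \ref{place}.2 both $f$ and $f/a$ would be squares in $F$, contrary
to Observation \ref{kummer}.2.
\item The construction of $R$ and the uniqueness of its prolongation to
$\overline{F}$ hold for every neutral extension of $K$. This gives the
existence of the valuation in Stix's theorem on birational sections in higher
dimension ([St]).
\end{enumerate}
\end{remark}

\subsection{Non-local fields}
Over a field which is not complete, a valuation or ordering is turned into a
point by the Artin--Lang theorem ([BCR], Theorem 4.1.2) or its $p$-adic
analogue ([PR], Theorem 5.1), applied to a real or $p$-adic closure of $F$.
These classical results do not involve Galois groups.

\begin{fact}\label{AL}
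Let $F/K$ be a field extension. Assume either that $K$ is real closed and $F$
is ordered, or that $K$ is $p$-adically closed and $F$ has a valuation ring
$\OO$ with $\OO\cap K=\OO_K$ and $\OO=\OO_K+p\OO$. Then every $K$-variety with
an $F$-rational point has a $K$-rational point.
\end{fact}
{\em Proof of Theorem \ref{main}.2:}
Let $F$ be the fixed field of a section. Fact \ref{AL} applies to $F/K$, by
Observation \ref{real} or by iterating the formula in Proposition \ref{wild}.
Since $K(X)\subseteq F$, we have $X(F)\neq\emptyset$, and so
$X(K)\neq\emptyset$. Conversely, a local parameter $z$ at a rational point
embeds $K(X)$ into the Puiseux field $\bigcup_n K((z^{1/n}))$. This field is
neutral over $K$, so it defines a section. $\Box$

\medskip\noindent
{\em Proof of Theorem \ref{main}.3:}
Give $K$ its valuation topology or its order topology. Put $B=\OO_K$ in the
$p$-adic case. In the real case put $B=[-1,1]$ and $\pi=1$. Then $B$ is closed,
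and the sets $\varepsilon B$ with $\varepsilon\in K^\times$ form a basis of
neighbourhoods of $0$. For $w\in K\setminus B$ the element $1-\pi w^2$ is not a
square in $K$: it is negative, or its value is not divisible by $2$.

The only non-discrete locally compact fields of characteristic $0$ are
${\bf R}$, ${\bf C}$ and the $p$-adic local fields ([We], I.3). So $B$ is not
compact. Choose an ultrafilter ${\mathcal U}$ on $B$ without a limit. Let
$\Omega=K^B/{\mathcal U}$ be the ultrapower, and let $t\in\Omega$ be the class
of the inclusion $B\subseteq K$. As ${\mathcal U}$ is not principal, $t$ is
transcendental over $K$.

The extension $\Omega/K$ is neutral. Indeed, irreducible polynomials over $K$
stay irreducible over $\Omega$, so $res$ is onto. For each $d$ some finite
extension $L/K$ splits all polynomials over $K$ of degree $\leq d$ (use Fact
\ref{basic}.2, or take $L=K(\sqrt{-1})$). Then $\Omega L=L^B/{\mathcal U}$ does
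the same over $\Omega$, so $res$ is injective. Thus $\Omega\supseteq K(t)$
defines a section of $pr_{{\bf P}^1/K}$.

Suppose that it lies over $P\in K\cup\{\infty\}$. Put $z=t-P$, or $z=1/t$ if
$P=\infty$. For each $\varepsilon\in K^\times$, Observation \ref{place}.2 shows
that $1-\pi(z/\varepsilon)^2$ is a square in $\Omega$. Hence
$z(b)\in\varepsilon B$ for ${\mathcal U}$-almost all $b\in B$. For $P=\infty$
this gives $1\in\varepsilon B$ for all $\varepsilon$, which is false. For
$P\in K$ it says that ${\mathcal U}$ converges to $P$, and then $P\in B$,
contrary to the choice of ${\mathcal U}$. So the section is not geometric.
$\Box$

\end{document}
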